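\documentclass[a4paper]{amsproc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Gm}{\mathbb{G}_{\mr{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mr{a}}}
\newcommand{\Gml}{\mathbb{G}_{\mr{m,log}}}
\newcommand{\et}{{\mr{\acute{e}t}}}
\newcommand{\ket}{{\mr{k\acute{e}t}}}
\newcommand{\fl}{{\mr{fl}}}
\newcommand{\kfl}{{\mr{kfl}}}
\newcommand{\cG}{{\mc{G}}}
\newcommand{\cO}{{\mc{O}}}
\newcommand{\cY}{{\mc{Y}}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
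\DeclareMathOperator{\Sym}{Sym}

\title[Kummer and classical topologies without flatness]{Comparison of Kummer logarithmic topologies with classical topologies without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a commutative group scheme locally of finite presentation over an arbitrary fs log scheme. Without assuming $G$ smooth or flat, we determine its higher direct images from the Kummer flat topology to the classical flat topology in every degree $i\geq2$. They agree with the Kummer \'etale ones, and this remains true for sheaves which are group schemes only Kummer flat locally. In degree one, Kato's formula holds if $G$ is flat or if the log structure is locally free. It fails for a non-flat $G$ over $\Spec\F_p[P]$ whenever the sharp fs monoid $P$ is not free.
\end{abstract}

\maketitle

\section*{Notation and conventions}
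Throughout, $X$ is an fs log scheme, not necessarily noetherian. As in \cite{Z1}, the category $(\mr{fs}/X)$ of fs log schemes over $X$ carries the classical \'etale, classical flat (fppf), Kummer \'etale and Kummer flat topologies, related by
$$\varepsilon_\et:X_\ket\to X_\et,\qquad \varepsilon_\fl:X_\kfl\to X_\fl,\qquad\theta:X_\fl\to X_\et .$$
The strict objects over $U\in(\mr{fs}/X)$ form the category $(\mr{st}/U)$. We write $\Mb$ for the quotient $\Gml/\Gm$, formed in the classical topology under consideration. For a prime $l$, the functor $j_{l!}$ is extension by zero from $X[1/l]$, that is, the left adjoint of restriction to $(\mr{fs}/X[1/l])$.

A \emph{group scheme over $X$} means a commutative group scheme locally of finite presentation over the underlying scheme of $X$, with the log structure pulled back from $X$. \emph{It need not be flat, separated or quasi-compact.} It is a sheaf on $X_\kfl$ by \cite[Thm.~3.1]{Ka}. An abelian sheaf on $X_\kfl$ is \emph{locally classical} if it is a group scheme over each member of some Kummer flat cover of $X$. Kato's log finite flat group schemes are examples.

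If $U$ has a chart by a sharp fs monoid $P$, written additively, we put
$$U_n:=U\times_{\Spec\Z[P]}\Spec\Z[\tfrac1nP],\qquad H_n:=\Spec\Z[\tfrac1nP^{\mr{gp}}/P^{\mr{gp}}].$$
Then $U_n\to U$ is a Kummer flat $H_n$-torsor.

\section*{Introduction}
Kummer flat cohomology is computed from classical flat cohomology through the sheaves $R^i\varepsilon_{\fl*}G$. The descriptions of these sheaves in \cite{Ka,Z1,Z2} concern degrees one and two. They rest on the infinitesimal lifting property of $G$, or of the terms of a smooth resolution of $G$. A non-flat group scheme has no such resolution. Yet non-flat groups arise as soon as one takes kernels, such as $G[p]$ for a smooth $G$, or Picard schemes. In this article we treat all degrees and remove flatness.

\subsection*{Main results and Outline}
The main result is the following formula.

\begin{thm}\label{A}
Let $G$ be a group scheme over $X$, and let $?$ be $\et$ or $\fl$. For every $i\geq2$ there is a canonical isomorphism
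$$R^i\varepsilon_{?*}G\cong\bigoplus_{l\ \mr{prime}}j_{l!}\Big(G[l^\infty](-i)\otimes\bigwedge^i\Mb\ \oplus\ (G\otimes\Q_l/\Z_l)(1-i)\otimes\bigwedge^{i-1}\Mb\Big).$$
The second summands vanish if $G$ is of finite presentation. For $?=\et$ and $i=1$, the formula holds with the second summands omitted.
\end{thm}

The flat case is deduced from the \'etale case by a comparison theorem which allows logarithmic coefficients.

\begin{thm}\label{B}
Let $G$ be a locally classical sheaf on $X_\kfl$. The canonical map $\theta^*R^i\varepsilon_{\et*}G\to R^i\varepsilon_{\fl*}G$ is an isomorphism for every $i\geq2$.
\end{thm}

Flatness does play a role in degree one. The Kummer sequence of $\Gml$ gives Kato's homomorphism
$$\kappa_G:\varinjlim_n\mc{H}om_X(\mu_n,G)\otimes\Mb\to R^1\varepsilon_{\fl*}G .$$

\begin{thm}\label{C}
Let $G$ be a group scheme over $X$.
\begin{enumerate}[(1)]
\item The map $\kappa_G$ is injective. It is bijective if $G$ is flat.
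\item Let $U\in(\mr{fs}/X)$, and assume that $M_{U,\bar u}/\cO^\times_{U,\bar u}$ is a free monoid at each geometric point $\bar u$ of positive characteristic. Then $\kappa_G$ is bijective on $(\mr{st}/U)$.
\item Let $X=\Spec\F_p[P]$, where $P$ is a sharp fs monoid which is not free. There is a closed subgroup scheme $G\subset\alpha_{p,X}^2$ for which $\kappa_G$ is not surjective on $(\mr{st}/X)$.
\end{enumerate}
\end{thm}

Thus on the strict objects over $\Spec\F_p[P]$, Kato's formula holds for all $G$ if and only if $P$ is free. We do not describe the cokernel of $\kappa_G$ when it is non-zero.

Section \ref{s1} deals with non-flat formal groups, and Section \ref{s2} with their cohomology on certain quotient stacks. The theorems are proved in Section \ref{s3}, except for Theorem \ref{C} (3), which is among the examples of Section \ref{s4}.

\subsection*{History}
Kato and Nakayama \cite[Thm.~2.4]{KN} computed $R^i\varepsilon_{\et*}$ for torsion coefficients of invertible order. Kato \cite[Thm.~4.1]{Ka} proved that $\kappa_G$ is bijective for $G$ finite flat or smooth affine; see also \cite{Ni}. Over a locally noetherian base, Zhao \cite[Thms.~0.1--0.3]{Z1} extended this to all smooth $G$, and computed $R^i\varepsilon_{\et*}G$ for smooth $G$ with connected fibres and $R^2\varepsilon_{\fl*}G$ for tori. In \cite{Z2} he showed that $R^i\varepsilon_{\fl*}G$ is torsion for smooth $G$ and $i>0$. He also described $R^2\varepsilon_{\fl*}G$ for smooth affine groups with connected fibres, finite flat groups, and extensions of abelian schemes by tori. Locally constant groups are the subject of \cite{Z3}. Theorems \ref{A} and \ref{C} contain the three cited theorems of \cite{Z1} and these results of \cite{Z2}.

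\subsection*{Ideas of the proofs}
Following Talpo and Vistoli \cite{TV}, we view Kummer flat cohomology as flat cohomology of root stacks. The problem becomes one of killing a cocycle with values in a non-flat formal group $\cG$ on a stack $[\Spec B/\mu_{p^a}^r]$. This takes three steps.

First we lift the cocycle along a homomorphism $K\to\cG$, where $K$ is flat but of infinite type. The construction is modelled on Cartier's description of curves in a formal group and on the symmetric power traces of \cite[XVII, \S6.3]{SGA4}.

Next we apply to $K$ the resolution which B\'egueri \cite{Be} introduced for finite flat groups. It reduces the computation to the closed point, as in \cite[\S4]{Ka} and \cite{Z1}. In this way the cocycle is split, but only after passing to a $K$-torsor, which is not an fppf cover.

The last step is the Key Lemma \ref{key}. It shows that the push-out of a $K$-torsor to $\cG$ is split by a \emph{finite} flat cover. All obstructions lie in a finite module, and we cancel them by deforming the equations of one finite cover. The use of a noetherian module of obstructions was suggested by \cite{FM} and \cite{Mi}.

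\section{Formal groups without flatness}\label{s1}
In this section $A$ is a complete noetherian local ring with maximal ideal $\mf m$ and algebraically closed residue field $k$ of characteristic $p>0$. Functors are defined on $A$-algebras in which $\mf m$ is nilpotent, and are extended to complete algebras by passing to the limit. A complete noetherian local algebra carries the topology of its maximal ideal, and any other algebra the $\mf m$-adic topology. Groups are commutative, and in Sections \ref{s1} and \ref{s2} they are written multiplicatively.

A \emph{formal group} is a group $\cG=\Spf\cO$, where $\cO=A[[y]]/\mf r$ for finitely many variables $y$ and the unit section is $y=0$. No flatness is assumed.

An $\mf m$-adically complete $A$-algebra $\Lambda$ is \emph{bounded} if each $\Lambda/\mf m^\nu\Lambda$ is free over $A/\mf m^\nu$, the ring $\Lambda/\mf m\Lambda$ is integral over $k$, and there is an $h$ such that $x^{p^h}=0$ for all nilpotent $x\in\Lambda/\mf m\Lambda$. A \emph{bounded group} is a group $K=\Spf R$ such that $R$ is bounded and each $R/\mf m^\nu R$ is a filtered union of finite free subcoalgebras. Its closed fibre $K_k$ is profinite, and $K_k^0$ is killed by the $h$-th power of Frobenius. Finite products of bounded groups are bounded.

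\subsection{The B\'egueri resolution}
Let $F=\Spf R$ be a formal group or a bounded group, with multiplication $m$ on $R$ and counit $e$. For an $A$-algebra $C$, the continuous linear maps $R^{\hat\otimes j}\to C$ form a commutative ring under the convolution $*$. We denote its unit by $1$.

Let $E_F(C)$ be the group of invertible $x:R\to C$ with $x(1)=1$. Let $Q_F(C)$ be the group of invertible symmetric $c:R\hat\otimes R\to C$ such that $c(1,f)=e(f)$ and
$$(c\otimes e)*(c\circ(m\otimes\mr{id}))=(e\otimes c)*(c\circ(\mr{id}\otimes m)).$$
Put $dx:=(x\otimes x)*(x\circ m)^{-1}$. This gives an exact sequence, functorial in $F$,
$$1\to F\to E_F\xrightarrow{d}Q_F .$$
We write $d:\mf e_F\to\mf q_F$ for the tangent map. Thus $\mf e_F$ consists of the continuous linear $\eta:R\to A$ with $\eta(1)=0$, and $\mf q_F$ consists of the continuous normalized symmetric Hochschild $2$-cocycles with values in $A$. We have $d\eta(f,f')=\eta(f)e(f')+e(f)\eta(f')-\eta(ff')$.

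For $c\in Q_F(C)$, the formula (in Sweedler's notation)
\begin{equation}\label{twist}
f\circ f':=\sum c(f_{(1)},f'_{(1)})f_{(2)}f'_{(2)}
\end{equation}
makes $R\hat\otimes C$ a commutative $C$-algebra $R_c$. A linear map $x$ with $x(1)=1$ is a ring homomorphism on $R_c$ if and only if $x\otimes x=c*(x\circ m)$. Such an $x$ is invertible: compose this identity with the coalgebra map $f\mapsto\sum f_{(1)}\otimes Sf_{(2)}$, where $S$ is the antipode. Hence $R_c$ represents the fibre $d^{-1}(c)$.

\begin{lem}\label{beg}
Let $K$ be a bounded group. Modulo each $\mf m^\nu$, the functors $E_K$ and $Q_K$ are flat, formally smooth, affine group schemes with integral closed fibres, and $d:E_K\to Q_K$ is faithfully flat.
\end{lem}
\begin{proof}
We may assume $A$ artinian. Write $R$ as a filtered union of finite free subcoalgebras $R_\alpha$ containing $1$. Then $E_K$ is the limit of the groups of normalized units of the algebras $R_\alpha^*$, which are smooth and affine with connected fibres. So $E_K$ is affine and flat with integral closed fibre. It is formally smooth, because $R/A$ is free and invertibility can be tested modulo a nilpotent ideal.

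The functor $Q_K$ is closed in $E_{K\times K}$, and $d$ is faithfully flat because each $R_c$ is a non-zero free module. So $Q_K$ is flat with integral closed fibre. This fibre is a limit of smooth groups, so its cotangent complex is a free module in degree $0$. By flatness and d\'evissage, $\mr{Ext}^1(L_{Q_K/A},N)=0$ for every $\cO(Q_K)$-module $N$. Thus $Q_K$ is formally smooth.
\end{proof}

In particular, points of $E_K$ and $Q_K$ lift along surjections of complete noetherian local $A$-algebras.

\begin{lem}\label{fin}
For a formal group $\cG$, the $A$-module $\mf q_\cG/d\mf e_\cG$ is finitely generated.
\end{lem}
\begin{proof}
An element $b\in\mf q_\cG$ makes $\cO\oplus A$ a complete local ring, with product
$$(f,a)(f',a')=(ff',\ e(f)a'+e(f')a+b(f,f')).$$
Consider the continuous homomorphism $A[[y]]\to\cO\oplus A$ with $y\mapsto(y,0)$, and let $\eta_b$ be its second component. It depends linearly on $b$ and kills $(y)\mf r$. If it kills $\mf r$, then $b=-d\eta_b$. Hence $\mf q_\cG/d\mf e_\cG$ is a subquotient of $\Hom_A(\mf r/(y)\mf r,A)$.
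\end{proof}

\subsection{Flat groups through a given point}
Let $\Lambda$ be a bounded algebra, and put $\Sigma_\Lambda:=1+\mr{Nil}(\Lambda/\mf m\Lambda)$. Assume first that $A$ is artinian. For a finite local $A$-algebra $C$, let $\Phi_\Lambda(C)$ be the multiplicative group of elements of $\Lambda\otimes C$ whose image in $\Lambda\otimes k$ lies in $\Sigma_\Lambda$.

For a finite free direct summand $L\subset\Lambda$, put $\underline L:=\Spec\Sym(L^*)$. Then $\Phi_\Lambda$ is the union of the formal completions of the spaces $\underline L$ at the points of $\Sigma_\Lambda$. So it is a filtered union of finite flat schemes $Z$. Its Cartier dual is
$$K_\Lambda:=\Spec R_\Lambda,\qquad R_\Lambda:=\varinjlim_Z\cO(Z)^* .$$
The tautological character of $\Phi_\Lambda$ over $\Lambda$ is a point $\iota\in K_\Lambda(\Lambda)$. The construction is functorial in $\Lambda$, and commutes with change of the artinian local base ring with residue field $k$. It therefore defines $(K_\Lambda,\iota)$ for general $A$.

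\begin{lem}\label{univ}
The group $K_\Lambda$ is bounded. For every formal group $\cG$, the map $\Hom(K_\Lambda,\cG)\to\cG(\Lambda)$, $\phi\mapsto\phi(\iota)$, is bijective.
\end{lem}
\begin{proof}
For the first assertion we may take $A=k$. Then $R_\Lambda$ is the union of the $R_{\Lambda'}$ for finite subalgebras $\Lambda'\subset\Lambda$. The unit group of $\Lambda'$ is the product of a torus $T$ and a smooth connected unipotent group $N$. The latter is killed by $p^h$, and hence by the $h$-th power of Verschiebung. We have $\Phi_{\Lambda'}=\hat T\times\hat N\times N(k)$. The dual of the first factor is pro-\'etale, and the duals of the other two are killed by the $h$-th power of Frobenius. So $K_\Lambda$ is bounded.

For the second assertion we may take $A$ artinian. For a $\Lambda$-point $g$ of a group and $n\geq0$, let $g^{[n]}$ be the product of its $n$ pull-backs to $\Lambda^{\otimes n}$. If $\lambda\in R_\Lambda$ is supported on $\underline L$, then $\lambda(\iota^{[n]})$ is the restriction of $\lambda$ to $\Sym^n(L^*)$, viewed as a symmetric tensor in $L^{\otimes n}$. Hence the evaluations at the points $\iota^{[n]}$ are jointly injective on $R_\Lambda$. Likewise those at the points $(\iota^{[n]},\iota^{[n']})$ are jointly injective on $R_\Lambda\otimes R_\Lambda$. This proves that $\phi\mapsto\phi(\iota)$ is injective.

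Now let $g\in\cG(\Lambda)$. Choose $L$ containing the image of $g:\cO\to\Lambda$. For $f\in\cO$, the symmetric tensors $f(g^{[n]})\in L^{\otimes n}$ define a linear form $\lambda_f$ on $\cO(\underline L)$. Modulo $\mf m$, all the $g^{[n]}$ lie in one Frobenius kernel of $\cG_k$. So $f\mapsto\lambda_f$ kills an open ideal $\mf b$. It suffices to show that $\lambda_f\in R_\Lambda$. Indeed, by the joint injectivity, $f\mapsto\lambda_f$ is then compatible with products and coproducts, and it defines $\phi$ with $\phi(\iota)=g$.

Write the coproduct of $f$ as $\sum f_{(1)}\otimes f_{(2)}$ in $\cO/\mf b\otimes\cO/\mf b$. Then
$$\lambda_f(aa')=\sum\lambda_{f_{(1)}}(a)\lambda_{f_{(2)}}(a')\qquad(a,a'\in\cO(\underline L)).$$
So the $\lambda_f$ form an $\cO(\underline L)$-submodule of $\cO(\underline L)^*$ of finite length over $A$. We must show that each point $v\in L/\mf mL$ of its support lies in $\Sigma_\Lambda$. Some $\lambda_f\neq0$ is killed by the maximal ideal of $v$. This means that $f(g^{[n]})=\epsilon v^{\otimes n}$ for all $n$, where $\epsilon=e(f)\neq0$ and $\mf m\epsilon=0$. Multiplying the tensor factors gives $f(g^n)=\epsilon v^n$. The point $g$ factors through an artinian local ring, so it is killed by a power $n$ of $p$. For this $n$ we get $\epsilon=\epsilon v^n$. Since $\Lambda$ is free, $v^n=1$ in $\Lambda/\mf m\Lambda$, and $v\in\Sigma_\Lambda$.
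\end{proof}

\subsection{Splitting by a finite cover}
Fix a formal group $\cG$. Let $\mf N\subset\mf q_\cG$ be the sum of $d\mf e_\cG$ and of the submodules $\phi(\mf q_K)$, for all homomorphisms $\phi:K\to\cG$ from bounded groups. The next lemma says that $\mf N$ contains every obstruction that we shall meet.

\begin{lem}\label{obs}
Let $C=A\oplus\mf a$ be a finite free $A$-algebra, with $\mf a$ a nilpotent ideal. Let $I\subset\mf a$ be a direct summand with $\mf aI=0$. Let $\phi:K\to\cG$ be a homomorphism from a bounded group. Suppose that $q\in Q_K(C)$ and $\xi\in E_\cG(C)$ satisfy $q\equiv1\bmod\mf a$ and
$$\phi(q)/d\xi=1+b,\qquad b\in\mf q_\cG\otimes I .$$
Then $b\in\mf N\otimes I$.
\end{lem}
\begin{proof}
Write $K=\Spf R$. Let $\Lambda':=R_q$ as in (\ref{twist}), and put $\Lambda:=\Lambda'/I\Lambda'$. The algebra $\Lambda$ is bounded, because $\Lambda/\mf a\Lambda=R$. We have $I\Lambda'=R\otimes I$.

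The tautological point $x\in E_K(\Lambda')$ satisfies $dx=q$. So $g:=\phi(x)/\xi$ satisfies $dg=1+b$, and the image of $g$ over $\Lambda$ lies in $\cG(\Lambda)$. By Lemma \ref{univ}, this image is $\phi'(\iota)$ for some $\phi':K_\Lambda\to\cG$. Lift $\iota$ to $x'\in E_{K_\Lambda}(\Lambda')$. Then $dx'=1+b'$ and $g/\phi'(x')=1+\eta$, where $b'$ is an additive cocycle and $\eta$ is a linear map, both with values in $R\otimes I$. Hence
$$b=\phi'(b')+d\eta$$
as cocycles with values in $R\otimes I$. Composing with $e\otimes\mr{id}:R\otimes I\to I$ gives the result.
\end{proof}

\begin{lem}[Key Lemma]\label{key}
Let $\phi:K\to\cG$ be a homomorphism from a bounded group to a formal group, and let $q\in Q_K(A)$. There are a finite free local $A$-algebra $A'$ and $\xi\in E_\cG(A')$ such that $\phi(q)=d\xi$ over $A'$.
\end{lem}
\begin{proof}
\emph{Step 1: reductions.} The closed fibre of $d^{-1}(q)$ is a torsor under a profinite group. It is therefore integral over $k$ as an algebra, and has a $k$-point. Lifting this point to $E_K(A)$, we reduce to the case $q\equiv1\bmod\mf m$.

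By Lemma \ref{fin}, the module $\mf N/d\mf e_\cG$ is finitely generated. Replace $K$ by its product with finitely many bounded groups mapping to $\cG$. We may then assume that $\mf N/d\mf e_\cG$ is generated by the images of $b_1,\dots,b_n\in\mf q_K$. Choose $\beta\in Q_K(A[[s_1,\dots,s_n]])$ with
$$\beta\equiv1+\sum s_jb_j\bmod(s)^2 .$$

\emph{Step 2: a family through $q$.} Let $K_k^0$ be killed by the $h$-th power of Frobenius, and put $N:=p^h$. Over $k$, the map $E_K/K^0\to Q_K$ is pro-\'etale. So $\beta\bmod\mf m$ lifts to a $k[[s]]$-point of $E_K/K^0$ through the origin. The $N$-th power of any function on $E_{K,k}$ is a function on $E_K/K^0$. Substitute $s_j=u_j^N$ and take $N$-th roots. We obtain a $k[[u]]$-point of $E_K$ above $\beta(u^N)$. Lift it to $x\in E_K(A[[u]])$ with $x(0)=1$. Then $\beta(u^N)/dx\equiv1\bmod\mf m$.

Let $\varpi$ be a finite family of generators of $\mf m$, and let $t$ be a family of as many variables. The substitutions $t=0$ and $t=\varpi$ define a surjection
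$$A[[t,u]]\to A[[u]]\times_{k[[u]]}A[[u]].$$
Hence there is $\tilde q\in Q_K(A[[t,u]])$ with
$$\tilde q(0,u)=\beta(u^N)/dx,\qquad\tilde q(\varpi,u)=q .$$

\emph{Step 3: cancelling the obstructions.} Consider the monomial ideals
$$\mf a:=(t,u),\qquad J_0:=(t)+\mf a\cdot(u_1^N,\dots,u_n^N),\qquad J_{\nu+1}:=\mf aJ_\nu .$$
We construct $\sigma_1,\dots,\sigma_n\in\mf a$ and $\xi\in E_\cG(A[[t,u]])$ such that
\begin{equation}\label{solve}
\phi\big(\tilde q/\beta(\sigma)\big)=d\xi,\qquad\sigma_j\equiv u_j^N\bmod J_0 .
\end{equation}
Modulo $J_0$, take $\sigma_j=u_j^N$ and $\xi=\phi(x)^{-1}$. Suppose that a solution modulo $J_\nu$ is given. Lift $\sigma$ and $\xi$ to $C:=A[[t,u]]/J_{\nu+1}$; this is possible for $\xi$ because $I:=J_\nu/J_{\nu+1}$ is a direct summand of $C$. The quotient of the two sides of (\ref{solve}) is $1+b$. By Lemma \ref{obs},
$$b=\sum\phi(b_j)\otimes\epsilon_j+d\eta,\qquad\epsilon_j\in I,\quad\eta\in\mf e_\cG\otimes I .$$
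Since $\mf aI=0$, we have $\beta(\sigma+\epsilon)=\beta(\sigma)(1+\sum\epsilon_jb_j)$. So $(\sigma+\epsilon,\ \xi(1+\eta))$ is a solution modulo $J_{\nu+1}$. Passing to the limit gives (\ref{solve}).

\emph{Step 4: specialization.} Put $A':=A[[u]]/(\sigma_1(\varpi,u),\dots,\sigma_n(\varpi,u))$. By Nakayama's lemma, the images of these $n$ elements in $k[[u]]$ generate $(u_1^N,\dots,u_n^N)$. They thus form a regular sequence, and $A'$ is finite free and local. Under $t\mapsto\varpi$, the points $\tilde q$ and $\beta(\sigma)$ become $q$ and $1$ over $A'$. So (\ref{solve}) gives $\phi(q)=d\xi$.
\end{proof}

\section{The cohomology of local quotient stacks}\label{s2}
Let $B$ be a henselian local ring with maximal ideal $\mf n$ and algebraically closed residue field $k$ of characteristic exponent $p$. Let $H=\mu_{p^a}^r$ act on $B$, preserving $\mf n$. Put $\cY:=[\Spec B/H]$, and let $C_\bullet=\Spec B\times H^\bullet$ be the \v Cech nerve of $\Spec B\to\cY$.

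\subsection{Hypercovers}
A \emph{small hypercover} is a simplicial scheme $Y_\bullet$ over $C_\bullet$ with local terms, such that $Y_0\to\Spec B$ and the maps $Y_j\to(\mr{cosk}^{\cY}_{j-1}Y_\bullet)_j$ for $j\geq1$ are finite locally free and surjective. Each $Y_j$ is then henselian with residue field $k$, and finite locally free over $\cY$. We write $\delta$ for the differential on cochains, and $\tau\in H(Y_1)$ for the cocycle coming from $C_1$.

\begin{lem}\label{hyp}
\begin{enumerate}[(1)]
\item Given a small hypercover $Y_\bullet$ and an fppf cover $T\to Y_j$, there is a small hypercover $Y'_\bullet\to Y_\bullet$ such that $Y'_j\to Y_j$ factors through $T$.
\item For any abelian sheaf $F$, every class in $H^i_\fl(\cY,F)$ is represented by a cocycle on a small hypercover.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \cite[17.16.2, 18.5.11]{EGA} we may assume that $T$ is local and finite free over $Y_j$. Let $Y'_l$ be the fibre product over $Y_l$ of the pull-backs of $T$ along all simplicial operators $Y_l\to Y_j$. It is local. The relative matching maps of $Y'_\bullet\to Y_\bullet$ are base changes of products of copies of $T\to Y_j$, so $Y'_\bullet$ is small.

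(2) Use induction on $i$; for $i=0$ take $C_\bullet$. Embed $F$ in an injective sheaf $I$. The class comes from a cocycle in $(I/F)(Y_{i-1})$. By (1) this cocycle lifts to $I(Y_{i-1})$ after refinement. The coboundary of the lift represents the class.
\end{proof}

For the rest of this section, $B$ is complete noetherian and $p>1$. A \emph{formal group over $\cY$} is a formal group $\cG$ over a finite free local $B$-algebra, together with a descent datum relative to $\cY$. We take hypercovers fine enough that $\cG$ is defined over $Y_0$.

\begin{lem}\label{lift}
Let $g\in\cG(Y_i)$ be a cocycle, with $i\geq1$. There are a bounded group $K$ over $B$ with a compatible $H$-action, a homomorphism $\phi:K\to\cG$ over $\cY$, and a cocycle $\tilde g\in K(Y_i)$ with $\phi(\tilde g)=g$. Moreover $K$ is the Cartier dual of the formal completion $\Phi$ of a smooth affine group $V$ over $\cY$ along a subgroup $\Sigma\subset V(k)$ killed by a power of $p$.
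\end{lem}
\begin{proof}
Let $\Lambda_j$ be the finite locally free $\cO_\cY$-algebra defining $Y_j$, and let $U_j$ be its group of units. Put $V:=\ker(\delta:U_i\to U_{i+1})$. By flat descent, $\Lambda_\bullet$ stays exact in positive degrees after tensoring with any module. The infinitesimal criterion then shows that $V$ is smooth. Put $\Sigma:=V(k)\cap\Sigma_{\Lambda_i}$, so that $\Phi=V\cap\Phi_{\Lambda_i}$. The ring of the dual $K$ consists of the elements of $R_{\Lambda_i}$ which kill the ideal of $V$. In particular $K$ is bounded.

Apply Lemma \ref{univ} over $Y_0$. The point $g$ gives $\phi:K_{\Lambda_i}\to\cG$, which respects the descent data by uniqueness. The composite of $\phi$ with the dual $K_{\Lambda_{i+1}}\to K_{\Lambda_i}$ of $\delta$ corresponds to $\delta g=1$, so it is trivial. Thus each function $\lambda=\phi^*f$ is invariant under translation by $K_{\Lambda_{i+1}}$. Explicitly,
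$$\lambda(w\cdot\delta^*w')=\lambda(w)\,w'(1)\qquad(w\in\cO(U_i),\ w'\in\cO(U_{i+1})).$$
So $\lambda$ kills the ideal of $V$, and $\phi$ factors through $K$. Let $\tilde g\in K(Y_i)$ be the image of $\iota$. Then $\delta\tilde g$ is the character $v\mapsto\delta v$ of $\Phi$, which is trivial.
\end{proof}

The projection $\Phi\to\Sigma$ is dual to a diagonalizable subgroup $D\subset K$. The connected group $H$ acts trivially on $\Sigma$, hence on $D$. The group $E_D=\prod_{\Sigma\smallsetminus\{1\}}\Gm$ is a pro-torus, and so is $Q_D=E_D/D$. Over $k$, the group $E_K/E_D$ is the product over $v\in\Sigma$ of the groups of principal units of $\hat\cO_{V_k,v}$. So $E_K/E_D$ and its quotient $Q_K/Q_D$ are pro-unipotent over $k$.

\subsection{The cohomology of the resolution}
\begin{lem}\label{field}
Let $W$ be a smooth affine commutative $k$-group with an $H$-action, and put $\mc B:=[\Spec k/H]$.
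\begin{enumerate}[(1)]
\item If $W$ is unipotent, then $H^j_\fl(\mc B,W)=0$ for $j\geq1$.
\item If $W$ is a torus, then $H^1_\fl(\mc B,W)=\Hom(H,W)$ and $H^j_\fl(\mc B,W)=0$ for $j\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
A smooth group has no higher cohomology on a finite $k$-scheme. So these groups are Hochschild cohomology groups.

(1) This is clear for \'etale $W$, because $H$ is connected. Let $W\neq1$ be connected. There is a non-zero homomorphism $f:W\to\Ga$. After extracting $p$-th roots we may assume that its differential is non-zero. The weight components of $f$ under $H$ are homomorphisms, and one of them has non-zero differential. It gives a smooth equivariant surjection from $W$ to a one-dimensional representation of $H$. Representations of $H$ have no higher cohomology. We conclude by induction on $\dim W$.

(2) The action is trivial, which gives $H^1$. Embed $W$ in the coinduced group $\mr{Res}_{H/k}W_H$, which has no higher cohomology. The quotient is smooth and unipotent, because $H$ is infinitesimal. Now apply (1).
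\end{proof}

\begin{prop}\label{res}
Let $K$ be as in Lemma \ref{lift}, let $W$ stand for $E$ or $Q$, and let $Y_\bullet$ be a small hypercover. Then $H^j(W_K(Y_\bullet))=0$ for $j\geq2$. Every class in $H^1(W_K(Y_\bullet))$ is represented by $\chi(\tau)$ for a homomorphism $\chi:H\to W_D$.
\end{prop}
\begin{proof}
Let $Y^{(\nu)}_\bullet$ be the reduction of $Y_\bullet$ modulo $\mf n^\nu$. By Lemma \ref{beg}, the map $W_K(Y_\bullet^{(\nu+1)})\to W_K(Y_\bullet^{(\nu)})$ is surjective. Its kernel is the complex of sections over $Y^{(1)}_\bullet$ of $\mc{H}om(\omega,\mf n^\nu/\mf n^{\nu+1})$, where $\omega$ is the cotangent space of $W_{K,k}$ at the origin. Since $\omega$ is a sum of characters, this complex is a product of complexes computing coherent cohomology on $\mc B$. It is therefore exact in positive degrees. By successive approximation,
$$H^j(W_K(Y_\bullet))\xrightarrow{\ \cong\ }H^j(W_K(Y^{(1)}_\bullet))\qquad(j\geq1).$$
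Homomorphisms of diagonalizable groups lift uniquely, so we may assume $B=k$.

Write $W_K=\varprojlim W_\lambda$ with $H$-equivariant quotients $W_\lambda$ of finite type. Each $W_\lambda$ is smooth. The image $T_\lambda$ of $W_D$ in it is a torus, and $W_\lambda/T_\lambda$ is unipotent. The complex $W_\lambda(Y_\bullet)$ computes $H^*_\fl(\mc B,W_\lambda)$, so Lemma \ref{field} gives both assertions for the pair $(W_\lambda,T_\lambda)$.

The terms of $W_\lambda(Y_\bullet)$ are the groups of $k$-points of Weil restrictions. Filtered inverse limits are exact on $k$-points of algebraic groups \cite[\S2]{Se}. Hence $H^j(W_K(Y_\bullet))=\varprojlim H^j(W_\lambda(Y_\bullet))$. The groups $\Hom(H,T_\lambda)$ are finite, so surjectivity in degree one also passes to the limit.
\end{proof}

\subsection{Degrees at least two}
\begin{thm}\label{van}
Let $g\in\cG(Y_i)$ be a cocycle, with $i\geq2$. There is an $h$ with the following property. Let $H'=\mu_{p^{a+h}}^r$ act on a finite local $B$-algebra $B'$, preserving its maximal ideal, and compatibly with $p^h:H'\to H$. Then $g$ becomes a coboundary on some small hypercover of $\cY':=[\Spec B'/H']$ lying over $Y_\bullet$.
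\end{thm}
\begin{proof}
Take $K$, $\phi$ and $\tilde g$ from Lemma \ref{lift}, and let $p^h$ kill $\Sigma$. By Proposition \ref{res}, $\tilde g=\delta x$ with $x\in E_K(Y_{i-1})$. Then $dx$ is a cocycle. By the same proposition there is $q\in Q_K(Y_{i-2})$ with
$$dx=\delta q\quad\text{if }i\geq3,\qquad dx=\chi(\tau)\,\delta q\quad\text{if }i=2,$$
where $\chi:H\to Q_D$ is a homomorphism.

Let $C'_\bullet$ be the nerve of $\Spec B'\to\cY'$. We pass to the small hypercover $Y'_\bullet:=Y_\bullet\times_{C_\bullet}C'_\bullet$, on which $\tau=\tau'^{p^h}$. Suppose $i=2$. The character group of $Q_D$ is a subgroup of that of $E_D$, so it is free. Thus $\chi$ extends along the inclusion $H\subset H'$ to $\tilde\chi:H'\to Q_D$. As $p^h$ kills $D$, there is $\psi:Q_D\to E_D$ with $d\circ\psi=p^h$. Then $\chi(\tau)=d(\psi\tilde\chi(\tau'))$. Dividing $x$ by the cocycle $\psi\tilde\chi(\tau')$, we obtain in all cases
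$$\tilde g=\delta x,\qquad dx=\delta q\qquad\text{on }Y'_\bullet .$$

Apply the Key Lemma \ref{key} over the ring of $Y'_{i-2}$, and then Lemma \ref{hyp} (1). After refining $Y'_\bullet$, we have $\phi(q)=d\xi$ with $\xi\in E_\cG(Y'_{i-2})$. Put $z:=\phi(x)/\delta\xi$. Then $dz=1$, so $z\in\cG(Y'_{i-1})$. Finally $\delta z=g$.
\end{proof}

\subsection{Degree one}
Suppose in addition that a finite group $\Gamma$ acts on $B$, commuting with $H$. Assume that $A:=B^{H\times\Gamma}$ is complete noetherian with residue field $k$, and that $B$ is finite over $A$. We compute $H^1(\cY,\cG)$ with the \v Cech nerves over $\cY$ of finite free local covers of $\Spec B$.

\begin{prop}\label{one}
Let $\cG$ be a formal group over $A$, and assume that $\cG$ or $B$ is flat over $A$. Let $\gamma\in H^1(\cY,\cG)$. There are a homomorphism $\rho_0:H_A\to\cG$ and a finite free local $A$-algebra $A'$ such that the norm $\prod_{\sigma\in\Gamma}\sigma\gamma$ and the class of $\rho_0(\tau)$ agree on $\cY_{A'}$.
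\end{prop}
\begin{proof}
Represent $\gamma$ by $g$, and lift $g$ to $\tilde g$ by Lemma \ref{lift}. By Proposition \ref{res}, $\tilde g=\chi(\tau)\,\delta x$ with $\chi:H\to E_D$ and $x\in E_K(Y_0)$. Put $\rho:=\phi\chi:H\to E_\cG$ and $\xi:=\phi(x)$, so that $g=\rho(\tau)\,\delta\xi$. Since $\phi$ is equivariant, $\rho$ is defined over $B^H$.

Restrict this identity to $H_k=\Spec k\times_\cY\Spec k\subset Y_1$. There $\delta\xi$ is trivial, because $E_\cG$ comes from $A$. So the homomorphism $d\rho:H\to Q_\cG$ is trivial modulo $\mf n$. If it is trivial modulo $\mf n^\nu$, then modulo $\mf n^{\nu+1}$ it is given by additive functions on $H_k$, and these vanish. Hence $d\rho=1$. Thus $\rho$ maps $H$ to $\cG$, and $c:=d\xi$ satisfies $\delta c=1$. So $c\in Q_\cG(B^H)$.

Consider the subgroup of $Q_\cG(B^H)$ of elements which have the form $d\xi$ over some $Y_0$. The rule $d\xi\mapsto[\delta\xi]$ is a $\Gamma$-equivariant homomorphism $\partial$ from this subgroup to $H^1(\cY,\cG)$. We have $\gamma=[\rho(\tau)]\,\partial c$. The norms $\rho_0$ of $\rho$ and $c_0$ of $c$ are defined over $A$. It remains to find $A'$ over which $c_0$ lies in the image of $d$.

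If $B$ is flat over $A$, take the ring of a suitable $Y_0$. If $\cG=\Spf\cO$ is flat, consider the flat, $\mf m_A$-adically complete algebra $\cO_{c_0}$ of (\ref{twist}). Over $k$ we have $c_0=d\bar\xi$ for some $\bar\xi$. The map $f\mapsto\sum\bar\xi(f_{(1)})f_{(2)}$ identifies $\cO_{c_0}\otimes k$ with $\cO\otimes k$, which is a complete intersection by \cite[VII$_B$, \S5.2]{SGA3}. So $\cO_{c_0}$ is noetherian and local. Its quotient $A'$ by a lift of a system of parameters of the closed fibre is finite free over $A$. The quotient map is continuous, since finitely generated ideals of a pseudocompact ring are closed. It is the required point of $d^{-1}(c_0)$.
\end{proof}

\section{The higher direct images for commutative group schemes}\label{s3}
We return to additive notation. Let $G$ be a group scheme over a local ring $C$. Its \emph{germ} is its local ring at the origin of the closed fibre, with the induced group law. For a local homomorphism $C\to C'$, let $G^+(C')$ be the group of points of $G(C')$ which vanish at the closed point. It depends only on the germ. The germ is given by finitely presented data. So it descends to a local subring of $C$ essentially of finite type over $\Z$, and the model can be taken flat if $G$ is flat \cite[8.8.2, 11.2.6]{EGA}.

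\begin{lem}\label{div}
If $C$ is henselian and $l$ is invertible in $C$, then $G^+(C)$ is uniquely $l$-divisible.
\end{lem}
\begin{proof}
Multiplication by $l$ is bijective on the cotangent space of the closed fibre. On the completed local ring of a noetherian model of the germ, it thus induces a surjective endomorphism, hence an automorphism. So it is \'etale at the origin, and Hensel's lemma applies.
\end{proof}

\subsection{Kummer \'etale case}
Let $\bar u$ be a geometric point of $U\in(\mr{fs}/X)$, and let $S=\Spec A$ be the strict localization at $\bar u$. Let $k$ be its residue field, of characteristic exponent $p$. Choose a chart by $P=M_{U,\bar u}/\cO_{U,\bar u}^\times$. For $m$ prime to $p$, put $\Gamma_m:=H_m(k)$, and let $\pi:=\varprojlim\Gamma_m$.

A locally classical sheaf $G$ commutes with limits of strict affine inverse systems. This is clear for group schemes, and follows in general by descent along a quasi-compact Kummer flat cover. The description of Kummer \'etale sheaves on a strictly local base (\cite[\S4]{Na}, see also \cite[\S4]{Il}) therefore gives
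\begin{equation}\label{stalk}
(R^i\varepsilon_{\et*}G)_{\bar u}=\varinjlim_{(m,p)=1}H^i(\Gamma_m,G(S_m)).
\end{equation}

\begin{lem}\label{triv}
If $G$ is a group scheme over the strictly local scheme $S$, then $H^i(\Gamma_m,G(S))\to H^i(\Gamma_m,G(S_m))$ is bijective for all $i$.
\end{lem}
\begin{proof}
The scheme $S_m$ is henselian local with residue field $k$. So $\Gamma_m$ acts trivially on $G(S_m)/G^+(S_m)\subset G(k)$. By Lemma \ref{div} we have $H^1(\Gamma_m,G^+(S_m))=0$, so $G(S)=G(S_m)^{\Gamma_m}$ surjects onto this quotient. Hence $G(S_m)/G(S)=G^+(S_m)/G^+(S)$. This module is uniquely $m$-divisible and has no invariants, so all its cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $?=\et$]
Let $n$ be a power of $l$. Over $X[1/l]$, cup product gives $R^j\varepsilon_{\et*}\Z/n=\Z/n(-j)\otimes\bigwedge^j\Mb$ by \cite[Thm.~2.4]{KN}. Consider the maps
\begin{gather*}
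G[n]\otimes R^i\varepsilon_{\et*}\Z/n\to R^i\varepsilon_{\et*}G,\\
G\otimes R^{i-1}\varepsilon_{\et*}(\tfrac1n\Z/\Z)\to G\otimes R^i\varepsilon_{\et*}\Z\to R^i\varepsilon_{\et*}G .
\end{gather*}
Taking the limit over $n$ and using adjunction, we get a map from the right side of the formula to the left side.

By (\ref{stalk}) and Lemma \ref{triv}, its stalk at $\bar u$ is the value at $N=G(S)$ of a natural map
$$\bigoplus_{l\neq p}\Big(N[l^\infty](-i)\otimes\bigwedge^iP^{\mr{gp}}\ \oplus\ (N\otimes\Q_l/\Z_l)(1-i)\otimes\bigwedge^{i-1}P^{\mr{gp}}\Big)\to H^i(\pi,N),$$
defined for all abelian groups $N$ with trivial action. Both sides commute with direct sums and filtered colimits, so we may assume that $N$ is cyclic. For finite $N$, bijectivity is the cited theorem. For $N=\Z$ and $i\geq2$, it follows from $H^{i-1}(\pi,\Q/\Z)=H^i(\pi,\Z)$. For $i=1$ we use $H^1(\pi,N)=\Hom_{\mr{cont}}(\pi,N)$.

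Finally let $G$ be of finite presentation, and let $g\in G(U)$ with $l$ invertible on $U$. We show that $g\otimes l^{-e}$ vanishes \'etale locally in $G\otimes\Q_l/\Z_l$. By spreading out, we may assume that $U$ is of finite type over $\Z[1/l]$. At a closed point $u$ the group $G(\kappa(u))$ is finite, so a non-zero multiple of $g$ lies in $G^+(\cO_{U,\bar u})$. This group is $l$-divisible, so $g\otimes l^{-e}$ vanishes on an \'etale neighbourhood of $u$. These neighbourhoods cover $U$.
\end{proof}

\subsection{Kummer flat case}
Let $U$ be affine with a chart by a sharp fs monoid $P$. The \v Cech nerve of $U_n\to U$ has terms $U_{n,j}=U_n\times H_n^j$, and all its maps are strict. So a sheaf on $X_\kfl$ defines an fppf sheaf on the root stack $[U_n/H_n]$. The following lemma is a cohomological form of the comparison in \cite{TV}.

\begin{lem}\label{root}
For every abelian sheaf $F$ on $X_\kfl$, we have
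$$\varinjlim_nH^i_\fl([U_n/H_n],F)=H^i_\kfl(U,F).$$
\end{lem}
\begin{proof}
Compare the spectral sequences of the \v Cech nerves in the two topologies. By the Leray spectral sequence, it suffices to show that $\varinjlim_nH^s_\fl(U_{n,j},F')=0$ for $F'=R^t\varepsilon_{\fl*}F$, $t>0$, and all $s,j$.

A class is represented by a section of $F'$ over a term $T$ of an affine classical flat hypercover of $U_{n,j}$. This section dies on a Kummer flat cover of $T$. We may take that cover quasi-compact, because its maps are open \cite[Prop.~2.5]{Ka}. By \cite[Prop.~2.7 (2)]{Ka}, the cover becomes strict, hence classical, after base change along some $U_{nn'}\to U_n$. So the class dies on $U_{n,j}\times_{U_n}U_{nn'}$, and therefore on $U_{nn',j}$.
\end{proof}

We test maps of classical flat sheaves at the following points; compare \cite{GK}. Given $(U,\bar u)$, there is a local $\cO_{U,\bar u}$-algebra $A$, with local structure map, such that:
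\begin{enumerate}[(a)]
\item $S:=\Spec A$ is a filtered limit of affine schemes $U_\lambda$ which are flat and locally of finite presentation over $U$;
\item every non-zero finite free $A$-algebra has an $A$-point.
\end{enumerate}
To construct $A$, form the tensor product of representatives of all non-zero finite free $\cO_{U,\bar u}$-algebras, localize at a maximal ideal, and repeat countably often.

By (b), $A$ is henselian with algebraically closed residue field $k$, and every fppf cover of $S$ has a section. So the functor $F\mapsto F_A:=\varinjlim F(U_\lambda)$ on presheaves is unchanged by fppf sheafification. As $(U,\bar u)$ varies, these functors detect injectivity and surjectivity of maps of sheaves.

Give $S$ the induced log structure and the chart $P$, and keep the notation $p,\Gamma_m,\pi$. Let $G$ be locally classical. Classical flat cohomology with coefficients in $G$ commutes with the limit over $\lambda$. Hence (\ref{stalk}) and Lemma \ref{root} give
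\begin{equation}\label{stalks}
\begin{split}
(\theta^*R^i\varepsilon_{\et*}G)_A&=\varinjlim_mH^i(\Gamma_m,G(S_m)),\\
(R^i\varepsilon_{\fl*}G)_A&=\varinjlim_nH^i_\fl([S_n/H_n],G).
\end{split}
\end{equation}

For $n=mp^a$ with $m$ prime to $p$, put $\cY_n:=[S_n/H_{p^a}]$. This is a stack of the kind considered in Section \ref{s2}. It is a Galois cover of $[S_n/H_n]$ with group $\Gamma_m$, and $H^0(\cY_n,G)=G(S_m)$. By \cite[Prop.~2.7 (2)]{Ka}, for sufficiently divisible $n$ the sheaf $G$ is a group scheme over a finite free local cover of $S_n$. We consider only such $n$.

\begin{prop}\label{local}
\begin{enumerate}[(1)]
\item Each element of $H^1_\fl(\cY_n,G)$ is killed by a power of $p$. In particular this group vanishes if $p=1$.
\item We have $\varinjlim_nH^i_\fl(\cY_n,G)=0$ for $i\geq2$.
\item Let $G$ be a group scheme, and assume that $G$ is flat or $P$ is free. Then every element of $H^1_\fl(\cY_n,G)^{\Gamma_m}$ is the class of $\rho(\tau)$ for some homomorphism $\rho:H_{p^a}\to G$ over $A$.
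\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{hyp}, a class of degree $i\geq1$ is represented by a normalized cocycle $g\in G(Y_i)$ on a small hypercover, with $G$ a group scheme over $Y_0$. Since $g$ vanishes on a degeneracy, it vanishes at the closed point. So $g\in G^+(Y_i)$. For $i=1$ we may take $Y_\bullet$ to be a \v Cech nerve.

(1) For a finite free extension $C\to C'$ of degree $N$ between local rings with residue field $k$, there is a trace $G^+(C')\to G^+(C)$, as in \cite[XVII, \S6.3]{SGA4}. The sum of the $N$ pull-backs of a point to $C'^{\otimes N}$ is a point of the germ with values in the ring of symmetric tensors, and one applies the norm homomorphism from this ring to $C$. The trace is additive, commutes with base change, and is multiplication by $N$ on $G^+(C)$.

Take the trace in $y_2$ of the identity $g(y_0,y_1)=g(y_0,y_2)-g(y_1,y_2)$. It shows that a non-zero multiple of $g$ is a coboundary in $G^+$. Now apply Lemma \ref{div}.

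\emph{Reduction of (2) and (3) to a complete base.} The chart, the truncation $Y_{\leq i+1}$, the germ over $Y_0$ with its descent datum, and $g$ descend to a local subring $A_0\subset A$ essentially of finite type over $\Z$. In (3) we descend the germ over $A$ itself, preserving flatness if $G$ is flat.

The inclusion factors through local maps $A_0\to A_1\to A$, with $A_1$ excellent henselian with algebraically closed residue field. If $p=1$, take the strict henselization of $A_0$. If $p>1$, let $T$ be a family in $A_0$ lifting a transcendence basis of the residue field. Tensor $A_0$ over $\Z[T]_{(p)}$ with the excellent discrete valuation ring $\Z[T^{1/p^\infty}]_{(p)}$, map the result to $A$ using (b), and take the strict henselization at the image of the closed point.

Each conclusion asks for finitely presented data: a truncated small hypercover and a cochain, and in (3) also a homomorphism. In (3) we may further allow a finite free local extension of the base, since over $A$ it has a section. An excellent henselian local ring has the Artin approximation property \cite[Tag 07QY]{St}. So a solution over $\hat A_1$ gives a solution over $A_1$ with the same closed fibre, and hence one over $A$. We may therefore work over $\hat A_1$. There the germ completes to a formal group $\cG$, and $G^+(Y_j)=\cG(Y_j)$.

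(2) If $p>1$, Theorem \ref{van} shows that the class dies on $\cY_{np^h}$ for some $h$. If $p=1$, then $\cY_n=\Spec B$ for a $\Q$-algebra $B$. Let $\omega$ be the finite $B$-module obtained by descent from the conormal module of the unit section. The logarithm in the convolution algebra identifies $\cG(Y_j)$ with $\Hom_B(\omega,\mf m_{Y_j})$. By flatness of $Y_j$ over $B$, there is an exact sequence
$$0\to\cG(Y_\bullet)\to\Hom_B(\omega,B)\otimes_B\cO(Y_\bullet)\to N\to0,$$
where $N$ is the image of $\Hom_B(\omega,B)$ in $\Hom_B(\omega,k)$, viewed as a constant cosimplicial group. The last two complexes are exact in positive degrees, so $g$ is a coboundary.

(3) By (1) we may assume $p>1$, and every invariant class is a norm. If $P$ is free, then $S_n$ is flat over $S$, and the same holds over $\hat A_1$. So Proposition \ref{one} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
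The Hochschild--Serre spectral sequences give in the limit
$$E_2^{s,t}=H^s\big(\pi,\varinjlim_nH^t_\fl(\cY_n,G)\big)\Rightarrow(R^{s+t}\varepsilon_{\fl*}G)_A .$$
The order of $\pi$ is prime to $p$. By Proposition \ref{local}, the only possibly non-zero term with $t>0$ is $E_2^{0,1}$, and it is $p$-primary torsion. It maps trivially to $E_2^{2,0}$, which is torsion prime to $p$. So the edge map from $E_2^{i,0}$ is bijective for $i\geq2$. By (\ref{stalks}), this edge map is the stalk at $A$ of the map in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $?=\fl$]
The functor $\theta^*$ is exact and commutes with direct sums, tensor products, exterior powers and $j_{l!}$. Apply it to the \'etale formula, and use Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} (1) and (2)]
We have $H_n=\mc{H}om(P^{\mr{gp}},\mu_n)$. Up to sign, the stalk of $\kappa_G$ at $A$ is the limit of the maps
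$$\kappa_n:\Hom_A(H_n,G)\to H^1_\fl([S_n/H_n],G)$$
given by pushing out the torsor $S_n$.

Suppose $\kappa_n(\rho)=0$. Then $\rho$ is the \v Cech coboundary of an element of $G(S_n)$. The closed point of $S_n$ is fixed by $H_n$, so $\rho$ is zero over $k$. Thus $\rho$ factors through the germ, and descends to a noetherian local subring. As $H_n$ has no non-zero additive functions over a field, $\rho$ vanishes modulo each power of the maximal ideal, by induction. So $\rho=0$, and $\kappa_G$ is injective.

For surjectivity, consider the exact sequence
$$0\to H^1(\Gamma_m,G(S_m))\to H^1_\fl([S_n/H_n],G)\to H^1_\fl(\cY_n,G)^{\Gamma_m}.$$
By Lemma \ref{triv}, the first term is $\Hom_A(H_m,G)$. Assume that $G$ is flat, or $P$ is free, or $p=1$. By Proposition \ref{local}, the last term then comes from $\Hom_A(H_{p^a},G)$. Hence $\kappa_n$ is surjective.
\end{proof}

\section{Examples}\label{s4}
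\subsection{Multiplicative groups and vanishing}
For $i\geq2$, Theorem \ref{A} gives
$$R^i\varepsilon_{\fl*}\Gm=\bigoplus_lj_{l!}\Big(\Q_l/\Z_l(1-i)\otimes\bigwedge^i\Mb\Big).$$
If $X$ is locally noetherian, this sheaf is also $R^i\varepsilon_{\fl*}\Gml$ by \cite[Thm.~0.4]{Z1}. The constant group $\Z$ shows that the second summands in Theorem \ref{A} cannot be dropped in general.

\begin{cor}
Let $G$ be a locally classical sheaf on $X_\kfl$.
\begin{enumerate}[(1)]
\item If $G$ is killed by a power of a prime $p$ which is locally nilpotent on $X$, then $R^i\varepsilon_{\fl*}G=0$ for $i\geq2$.
\item Suppose that the stalks of $M_U^{\mr{gp}}/\cO_U^\times$ have rank at most $r$. Then $R^i\varepsilon_{\fl*}G$ vanishes on $(\mr{st}/U)$ for $i>r+1$. It vanishes for $i>\max(r,1)$ if $G$ is a torsion sheaf or a group scheme of finite presentation.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{B}, the stalks in degrees $i\geq2$ are cohomology groups of $\pi$. This group has order prime to $p$. In (2) it has cohomological dimension at most $r$ and strict cohomological dimension at most $r+1$. For group schemes of finite presentation, use Theorem \ref{A}.
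\end{proof}

\subsection{Singular toric varieties}
\begin{proof}[Proof of Theorem \ref{C} (3)]
Put $A:=\F_p[P]$, and write $t^a$ for the monomial attached to $a\in\frac1pP$. Call $a$ \emph{minimal} if $a-\gamma\notin\frac1pP$ for all non-zero $\gamma\in P$. The $A$-module $\F_p[\frac1pP]$ is a direct sum indexed by the cosets of $P^{\mr{gp}}$, and each summand is generated by its minimal monomials.

Since $P$ is not free, $A$ is not regular. By Kunz's theorem \cite{Ku}, Frobenius is not flat, so $\F_p[\frac1pP]$ is not a free $A$-module. Hence there are distinct minimal elements $a,b$ with $a-b\in P^{\mr{gp}}$. Write $a-b=\alpha-\beta$ with $\alpha,\beta\in P$. Define closed subschemes of $\mathbb A^2_X$ by
\begin{align*}
G&:\quad x^p=y^p=0,\quad t^\beta x=t^\alpha y;\\
T&:\quad x^p=t^{pa},\quad y^p=t^{pb},\quad t^\beta x=t^\alpha y .
\end{align*}
Then $G$ is a subgroup scheme of $\alpha_p^2$, so the source of $\kappa_G$ is zero. The scheme $T$ has the point $(t^a,t^b)$ over $X_p$, so it is a Kummer flat $G$-torsor under translation.

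Suppose that the class of $T$ in $(R^1\varepsilon_{\fl*}G)(X)$ is zero. Then $T$ has a point $(x,y)$ in a faithfully flat $A$-algebra $C$. Let $J:=\{f\in A: ft^\beta\in t^\alpha A\}$. This is a monomial ideal. It is proper, because $\beta-\alpha=b-a\notin P$ by the minimality of $b$. By flatness, $x\in JC$. So $t^{pa}=x^p$ lies in the ideal of $C$ generated by the $t^{p\gamma}$ with $t^\gamma\in J$. By faithful flatness, the same holds in $A$. Thus $pa-p\gamma\in P$ for some non-zero $\gamma\in P$, which contradicts the minimality of $a$.
\end{proof}

\end{document}
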